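\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{parn}{}[subsection]
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title{Contractible threefolds with a transitive chain of $\Ga$-actions are affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Additive group; contractible threefold; Danielewski surface; local slice construction}
\subjclass[2020]{14R10, 14R20, 14L30}

\begin{abstract}
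A finite sequence of nontrivial additive group actions on a variety is called a chain if any two consecutive ones have a common nonconstant invariant. We show that a smooth contractible complex affine threefold is isomorphic to $\A^3$ if and only if it carries a chain of actions with no common invariant curve. We also show that every smooth contractible affine threefold with two independent additive group actions is fibered over the affine line by Danielewski surfaces. No presentation of the threefold is assumed: the equations are recovered from the topology of the quotient morphisms.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Fujita, Miyanishi and Sugie \cite{Fu,MS}, the affine plane is the only smooth contractible complex affine surface with a nontrivial action of the additive group $\Ga$. The analogous statement is false in dimension three. The Russell cubic $x+x^2y+z^2+t^3=0$ is contractible and has two independent $\Ga$-actions, and Makar-Limanov \cite{ML} proved in 1996 that it is not isomorphic to $\A^3$. The classical criteria which do single out $\A^3$ start from a substantial part of its product structure. Those of Miyanishi \cite{Mi} and Kaliman \cite{Ka1} require an open subset of the form $U\times\A^2$ together with conditions on its complement, and that of Kaliman and Saveliev \cite{KS} requires an action without fixed points.

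The recognition of $\A^3$ is also one of the obstacles in the study of proper $\Ga$-actions on $\A^4$. Such actions were shown to be translations in the twin-triangular case by Dubouloz and Finston \cite{DF}, in the triangular case by Dubouloz, Finston and Jaradat \cite{DFJ}, and when they preserve a coordinate by Kaliman \cite{Ka3}. In these three cases, the quotient is identified with $\A^3$ by means of a fibration by planes. In general, even if the geometric quotient is affine, it is merely a smooth contractible threefold $X$ with $X\times\A^1\simeq\A^4$. Cancellation for complex affine spaces is now known to fail from dimension four on, but it remains open in dimension three \cite{Op,ADWW}.

In view of the work on flexible varieties \cite{AFKKZ}, it is natural to ask whether a contractible threefold must be $\A^3$ as soon as its $\Ga$-actions move it enough. Here we give an affirmative answer for \emph{chains} of actions, that is, for finite sequences of nontrivial $\Ga$-actions in which any two consecutive terms have a common nonconstant invariant. Sharing an invariant is the relation underlying Freudenburg's local slice construction \cite{Fr1,Da1}. The actions in a chain need not commute, and they need not have any invariant common to all of them.

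\begin{mainthm}
For a smooth contractible complex affine threefold $X$, the following are equivalent:

a) $X$ is isomorphic to $\A^3$,

b) some chain of $\Ga$-actions generates a group acting transitively on $X$,

c) some chain of $\Ga$-actions on $X$ has no common invariant curve.
\end{mainthm}

The proof rests on a structure theorem which involves no chain. If $X$ has two $\Ga$-actions with distinct general orbits, then every nontrivial action has an invariant whose generic fiber is a Danielewski surface $uv=P(w)$ (Theorem \ref{thm:basic}).

These results fall short of deciding whether every proper $\Ga$-action on $\A^4$ is a translation; for this question they only provide a criterion (Corollary \ref{cor:A4}). We also do not know whether the chain in b) can be replaced by an arbitrary collection of actions, that is, whether every flexible contractible threefold is $\A^3$.

To explain the idea, suppose that $X$ is not $\A^3$ and let $k$ generate the ring of common invariants of two independent actions. Following Daigle \cite{Da2}, we call $k$ a basic element. We show that along one of the fibers of $k$, the threefold $X$ is a nontrivial modification of a family of Danielewski surfaces. The invariants of all the actions preserving $k$ come from this family, so the curves contracted by the modification are invariant under all these actions. The difficulty is that a chain may pass from one basic element to another, and that invariant curves can be lost at such a step. Now two basic elements $g,k$ which are invariants of the same action satisfy relations
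\[
gg'=P(r,k),\qquad kk'=Q(r,g),
\]
in which $g'$ and $k'$ are again basic. On $\A^3$, repeating this exchange may lead to a coordinate. On any other contractible threefold it goes on forever. As for cluster algebras of rank two \cite{FZ}, this imposes an inequality on degrees. The inequality orients the basic elements away from those of least degree, and no invariant curve is lost in the outward direction.

The first section describes the quotient morphism of a single action and establishes the structure theorem. The second one compares the actions in a chain.

\section{Preliminaries on $\Ga$-actions on contractible threefolds}

Throughout, $X=\Spec(\Oo)$ is a smooth contractible complex affine threefold. The ring $\Oo$ is factorial and $\Oo^*=\C^*$ \cite{Fu}. So $X$ has a nowhere vanishing $3$-form $\omega$, unique up to a scalar and invariant under every $\Ga$-action. We refer to \cite{Fr2} for the standard properties of locally nilpotent derivations, and we call \emph{kernel} the kernel of a nonzero locally nilpotent derivation of $\Oo$.

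If $\Oo$ has at most one kernel, then all three conditions of the Theorem fail. \emph{We assume from now on that $\Oo$ has at least two kernels.} By \cite{KS}, the spectrum of a kernel is a smooth contractible affine surface. The images of the orbits of a second action cover a dense subset of it, so that its logarithmic Kodaira dimension is negative. By \cite{Fu,MS}, every kernel is therefore a polynomial ring in two variables.

We will repeatedly use the following elementary fact:
\begin{itemize}
\item[$(\ast)$] If $N\subset N'$ are domains and $p\in N$ is a nonzero element such that $N[p^{-1}]=N'[p^{-1}]$ and $N/pN\rightarrow N'/pN'$ is injective, then $N=N'$.
\end{itemize}

\subsection{Degenerate fibers of the quotient morphism}

\begin{parn}\label{par:setup}
We fix a kernel $A=\C[x,y]$, an irreducible locally nilpotent derivation $\partial$ with kernel $A$, and we let $\pi:X\rightarrow B=\Spec(A)$ be the quotient morphism. We have $\Oo\otimes_AK=K[\tau]$, where $K=\mathrm{Frac}(A)$ and $\partial\tau=1$. Since $A$ is factorially closed, every prime $p$ of $A$ is prime in $\Oo$, and $\pi$ contracts no divisor to a point. Thus $\pi$ is flat, and the reduced irreducible surface $E_p=\{p=0\}\subset X$ dominates the curve $\Delta_p=\{p=0\}\subset B$. Note that an irreducible curve on which all elements of $A$ are constant is a component of a fiber of $\pi$, whence is invariant.

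The action on $E_p$ being nontrivial, a general fiber of $E_p\rightarrow\Delta_p$ is a reduced disjoint union of $N_p$ orbits. These orbits are parametrized by an open subset of the normalization $C_p$ of $\Delta_p$ in the field of invariant rational functions on $E_p$. We say that $p$ is \emph{degenerate} if $N_p\geq2$. Since $\pi$ is smooth in codimension one and $\partial$ vanishes along no divisor, we have up to a scalar
\begin{equation}\label{eq:omega}
\omega=dx\wedge dy\wedge d\tau .
\end{equation}
\end{parn}

\begin{parn}
Let $\Delta\subset B$ be a reduced curve outside which $\pi$ is a trivial $\Ga$-bundle. We choose a finite set $\Sigma\subset\Delta$, which we are free to enlarge, such that $\Delta^\circ=\Delta\setminus\Sigma$ is smooth, $\pi$ is smooth over $B\setminus\Sigma$, and $\pi^{-1}(\Delta^\circ)$ is a $\Ga$-bundle over a finite \'etale cover $C^\circ\subset\bigsqcup C_p$ of $\Delta^\circ$.

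A \emph{branch} over $o\in\Sigma$ is a point $\sigma$ above $o$ of one of the curves $C_p$, $\Delta_p\subset\Delta$. It lies over an analytic branch of $\Delta$ at $o$, with a certain ramification index $d_\sigma$. We let $\gamma_\sigma\in H_1(C^\circ)$ be the class of a small loop around $\sigma$. Since the curves $C_p$ are affine, these classes are linearly independent.

For every irreducible component $L$ of $\pi^{-1}(o)$, we choose a germ $S_L$ of smooth algebraic surface transversal to $L$ at a general point. It is finite over the germ $(B,o)$. We put $[S_L]=\sum_\sigma n_\sigma(L)\gamma_\sigma$, where $n_\sigma(L)$ is the intersection number of $S_L$ with the orbit corresponding to a point of $C^\circ$ close to $\sigma$. The following comparison of homology groups is in the spirit of \cite{Ka2,KS}.
\end{parn}

\begin{lem}\label{lem:top}
a) Let $\sum w_\sigma\gamma_\sigma$ be a rational combination of the loops over $o\in\Sigma$, such that the sum of the $w_\sigma d_\sigma$ over an analytic branch of $\Delta$ at $o$ is the same for all these analytic branches. Then it is a rational combination of the classes $[S_L]$, $L\subset\pi^{-1}(o)$.

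b) If $p$ is degenerate, then $C_p$ and the normalization $\Delta_p^\nu$ of $\Delta_p$ are affine lines.

c) If $\Delta=\{xy=0\}$, then the integers $d_\sigma$, where $\sigma$ runs through the branches over the origin, have greatest common divisor $1$.
\end{lem}

\begin{proof}
Let $X^\circ=X\setminus\pi^{-1}(\Sigma)$. Since $X$ is acyclic, $H_2(X^\circ)=0$ and $H_3(X^\circ)$ is generated by small spheres in the surfaces $S_L$. The Gysin sequence of the smooth divisor $\pi^{-1}(\Delta^\circ)\subset X^\circ$ reads
\[
H_3(X^\circ)\longrightarrow H_1(C^\circ)\longrightarrow H_2(B\setminus\Delta)\longrightarrow0,
\]
and the image of the first map is spanned by the $[S_L]$. The same sequence on $B\setminus\Sigma$ identifies $H_2(B\setminus\Delta)$ with the quotient of $H_1(\Delta^\circ)$ by the sums of the loops around the analytic branches at each point of $\Sigma$. The second map is then induced by $C^\circ\rightarrow\Delta^\circ$.

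The class in a) maps to zero, so it is a combination of the $[S_L]$. By independence of the $\gamma_\sigma$, the terms lying over points other than $o$ can be discarded.

The sequence shows that $H_1(C_p)\rightarrow H_1(\Delta_p^\nu)$ is surjective. It is also injective. Indeed, a lift to $H_1(C^\circ,\mathbb{Q})$ of an element of its kernel can be corrected by small loops so as to map to zero in $H_1(\Delta^\circ,\mathbb{Q})$, and it is then a combination of the $[S_L]$, whence of small loops. So $\chi(\Delta_p^\nu)=\chi(C_p)\leq N_p\,\chi(\Delta_p^\nu)$. If $N_p\geq2$, this Euler characteristic is $0$ or $1$. In the first case $C_p\rightarrow\Delta_p^\nu$ would be a nontrivial \'etale cover of $\C^*$, which is not surjective on $H_1$. This proves b).

In c), the group $H_1(C^\circ)$ is generated by small loops, by b). Their images in $H_2(B\setminus\Delta)\simeq\mathbb{Z}$ are $\pm d_\sigma$ for those over the origin and $0$ for the others.
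\end{proof}

\subsection{A relative Noether normalization}

\begin{parn}
Let $I_n=\partial^n(\mathrm{Ker}\,\partial^{n+1})\subset A$ be the ideal of coefficients of $\tau^n$ in the elements of $\Oo$ of degree at most $n$ in $\tau$. The graded ring of $\Oo$ for this degree is $\mathrm{gr}\,\Oo=\bigoplus_{n\geq0}I_n\tau^n$.

A pair $(\alpha,\beta)\in C^\circ\times_{\Delta^\circ}C^\circ$ determines a divisor of $X\times_BX$ over $\Delta^\circ$. Let $d(\alpha,\beta)$ be the order of the pole of $\tau(z)-\tau(z')$ along this divisor. It is nonnegative because $\partial\tau=1$, and it is a locally constant function of $(\alpha,\beta)$. Since $C_p$ is irreducible, the rational number
\[
\theta_p=\frac{1}{N_p}\sum_\beta d(\alpha,\beta)
\]
does not depend on $\alpha\in C_p\cap C^\circ$. We put $\theta_p=0$ if $\Delta_p\not\subset\Delta$.
\end{parn}

\begin{prop}\label{prop:gr}
The ring $\mathrm{gr}\,\Oo$ is contained in $G=\bigoplus_{n\geq0}\big(\prod_pp^{\lceil n\theta_p\rceil}\big)A\,\tau^n$. For some $M>0$ such that all the $M\theta_p$ are integers, it contains $c\tau^M$, where $c=\prod_pp^{M\theta_p}$.
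\end{prop}

\begin{proof}
Let $o\in\Delta$, which we may add to $\Sigma$. By Lemma \ref{lem:top} a), for every sufficiently divisible $M$ there is an integral combination $S=\sum m_LS_L$ which, near $o$, has intersection number $M/N_p$ with every orbit over $\Delta_p\setminus\{o\}$, for every $\Delta_p\subset\Delta$ through $o$. It has degree $M$ over $(B,o)$. At a point outside the original set $\Sigma$ one simply takes $m_L=M/N_p$, so the same $M$ can be used for all $o$. Over a small closed ball $U$ around $o$, consider the function
\[
\varphi_o(z)=c\prod_{z'\in S,\;\pi(z')=\pi(z)}(\tau(z)-\tau(z')),
\]
the points of $S_L$ being counted with multiplicity $m_L$. The product has a pole of order $M\theta_p$ along every local component of $E_p$. So the divisor of $\varphi_o$ is exactly $S$.

We claim that $S$ is effective. Embed $X$ in an affine space and choose $R$ such that the support of $S$ lies in $\{\|z\|<R\}$. On the compact set $\pi^{-1}(U)\cap\{\|z\|=R\}$, we have $|\varphi_o|\geq\varepsilon>0$. On each fiber over $U\setminus\Delta$, the function $1/\varphi_o$ is holomorphic for $\|z\|\geq R$ and tends to zero at infinity. By the maximum principle and continuity,
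\begin{equation}\label{eq:bound}
|\varphi_o|\geq\varepsilon\quad\text{on }\pi^{-1}(U)\cap\{\|z\|\geq R\}.
\end{equation}
If some $m_L$ were negative, then $1/\varphi_o$ would restrict to a nonconstant bounded holomorphic function on the affine curve $L$, which is absurd.

Since the $S_L$ are algebraic, $\varphi_o$ is therefore a regular function on $X\times_BB'$ for some \'etale neighborhood $B'$ of $o$. It has degree $M$ in $\tau$ and leading coefficient $c$. The formation of $I_M$ commutes with flat base change, so $c$ belongs to $I_M$ locally at $o$. This is clear outside $\Delta$, whence $c\in I_M$.

Now let $f\in\Oo$ have degree $n$ and leading coefficient $a$. To see that $\mathrm{ord}_p(a)\geq n\theta_p$, we may assume that $p$ does not divide $f$. Take a general $o\in\Delta_p$ and choose $S$ disjoint from $\{f=0\}$. By \eqref{eq:bound}, $|\varphi_o|$ has a positive lower bound on $\{f=0\}\cap\pi^{-1}(U)$. On each fiber over $U\setminus\Delta$, the two expressions of the resultant give
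\[
\prod_{\varphi_o(z)=0}f(z)=\pm a^Mc^{-n}\prod_{f(z)=0}\varphi_o(z).
\]
So $a^M/c^n$ is bounded near $o$, as required.
\end{proof}

Thus $G$ is the normalization of $\mathrm{gr}\,\Oo$, and both rings are finite over $A[c\tau^M]$. For $X=\A^3$, the surjectivity of $\pi$ and the principality of $I_1$ contained in the next statement are results of Bonnet \cite{Bo} and of Daigle and Kaliman \cite{DK}.

\begin{cor}\label{cor:plinth}
a) The ring $\Oo$ is finite over $A[\varphi]$ for some $\varphi\in\Oo$. The normalization of every $E_p$ maps onto $C_p$, and every invariant regular function on $E_p$ is a regular function on $C_p$.

b) The ideal $I_1$ is generated by one element $\delta=\prod p^{e_p}$. One has $e_p\geq1$ if and only if $p$ is degenerate, and $\theta_p\geq e_p/2$.

c) Let $\partial r=\delta$ and suppose that $e_p=1$. Let $P\in A_{(p)}[T]$ be a monic lift of the minimal polynomial of $r|_{E_p}$ over $\C(\Delta_p)$. Then $\Oo\otimes_AA_{(p)}=A_{(p)}[r,P(r)/p]$, the function $r$ generates $\C(C_p)$ over $\C(\Delta_p)$, and the restriction of $P(r)/p$ to $E_p$ is transcendental over $\C(C_p)$.
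\end{cor}

\begin{proof}
For a), take $\varphi$ with leading term $c\tau^M$. The normalization of $E_p$ is then finite over $C_p\times\A^1$, whence maps onto it.

In particular $\pi$ is faithfully flat, so $\Oo/A$ is a flat $A$-module. The ideal $I_1$ is isomorphic to the kernel of $\partial^2:\Oo/A\rightarrow\Oo$. It is thus reflexive, whence principal. If $e_p=0$, then $N_p=1$. If $e_p\geq1$, then $r|_{E_p}$ belongs to $\C(C_p)$. It does not belong to $\C(\Delta_p)$, for otherwise we could subtract from $r$ an element of $A_{(p)}$ and divide by $p$. So $N_p\geq2$, and for general $\alpha$ we have $r(\beta)\neq r(\alpha)$ for at least half of the points $\beta$ in the fiber of $\alpha$. Taking $\tau=r/\delta$, we see that $d(\alpha,\beta)=e_p$ for these. This gives b).

In c), $\partial(P(r)/p)=P'(r)\delta/p$ does not vanish identically on $E_p$. So $P(r)/p$ is transcendental over $\C(C_p)$ there, and $(\ast)$ applies.
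\end{proof}

\subsection{Fibrations by Danielewski surfaces}

We now bring in a second action, using Makar-Limanov's method of passing to homogeneous derivations \cite{ML}.

\begin{thm}\label{thm:basic}
Let $A$ and $A'$ be distinct kernels. There are coordinates $g,k$ of $A$ and a polynomial $j\in\C[k]$ such that one of the following holds:

i) $\delta=j$, and $\Oo\otimes_{\C[k]}\C(k)$ is a polynomial ring in two variables over $\C(k)$;

ii) $\delta=gj$, and $\Oo\otimes_{\C[k]}\C(k)=\C(k)[g,r,g']$ with the relation $gg'=P(r,k)$, where $r,g'\in\Oo$, $\partial r=\delta$, and $P\in\C[r,k]$ is irreducible and monic of degree at least $2$ in $r$.

Furthermore, if $A\cap A'\neq\C$ then $A\cap A'=\C[k]$.
\end{thm}

\begin{proof}
Let $\partial'$ be a locally nilpotent derivation with kernel $A'$. As a derivation of $K[\tau]$, it is a finite sum of homogeneous derivations; let $D\neq0$ be the one of top degree. It is locally nilpotent on $\mathrm{gr}\,\Oo$, so it defines a $\Ga$-action on the normalization $\Spec(G)$. This action preserves $\omega$, which is homogeneous by \eqref{eq:omega}. It also preserves the leading term $h=a\tau^n$, $n>0$, of an element of $A'\setminus A$.

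The degree zero part of $G[h^{-1}]$ is $A[q^{-1}]$, where $q$ is the product of the primes with $\mathrm{ord}_p(a)>n\theta_p$. So $B_q=\{q\neq0\}$ is the quotient of the surface $Y=\{h=1\}\subset\Spec(G)$ by a generically free action of the group $\mu_n$ of $n$-th roots of unity. Over a general point of $\Delta_p$, $p\nmid q$, the order of the stabilizers is the denominator $m_p$ of $\theta_p$.

The group $\mu_n$ normalizes the $\Ga$-action on $Y$. Hence the images in $B_q$ of two nontrivial orbits are equal or disjoint. Each of them is the quotient of an affine line by a cyclic group, so it is an affine line, closed in $B$. By the Abhyankar--Moh--Suzuki Theorem \cite{AM,Su}, one of these lines is the zero set of a coordinate $k$ of $A$. The others are then fibers of $k$, and $A\cap\mathrm{Ker}D=\C[k]$. Since $A\cap A'\subset\mathrm{Ker}D$ and $A'$ is factorially closed, the last assertion follows.

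A general orbit in $Y$ contains at most one point with nontrivial stabilizer in $\mu_n$. So a general fiber of $k$ in $B$ meets the union of the curves $\Delta_p$ with $m_p\geq2$ in at most one point.

Let $p\notin\C[k]$ be a degenerate prime. Then $p\nmid q$, and the divisor of $\Spec(G)$ over $\Delta_p$ is not $\Ga$-stable. So the invariant form $\omega$ has order zero along it. On the other hand, $p$ and $\tau$ have orders $m_p$ and $-m_p\theta_p$ along this divisor, and $\omega/p\tau$ has a simple pole. Therefore $m_p-m_p\theta_p-1=0$. From $1-1/m_p=\theta_p\geq e_p/2$, we get $e_p=1$ and $m_p\geq2$.

It follows that there is at most one such prime. If there is none, then i) holds. If there is one, say $g$, then $k$ is birational on $\Delta_g$, whence an isomorphism by Lemma \ref{lem:top} b). So $A=\C[g,k]$, and ii) follows from Corollary \ref{cor:plinth}.
\end{proof}

\section{Chains of $\Ga$-actions}

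Two kernels are \emph{linked} if they are those of the first and last terms of a chain. The implications a) $\Rightarrow$ b) $\Rightarrow$ c) of the Theorem are clear, and this section is devoted to the remaining one:

\begin{thm}\label{thm:main}
If $X$ is not isomorphic to $\A^3$, then the $\Ga$-actions whose kernels are linked to a given one have a common invariant curve.
\end{thm}

\subsection{Actions with a common invariant}

\begin{parn}\label{par:daigle}
Let $F$ be a field of characteristic zero, let $P\in F[T]$ be nonconstant, and consider the ring $F[g,r,g']$ with relation $gg'=P(r)$. The two \emph{moves}
\[
(g,r,g')\mapsto(g',r,g),\qquad(g,r,g')\mapsto\big(g,\;r+gu(g),\;P(r+gu(g))/g\big),\quad u\in F[T],
\]
produce new generators satisfying the same relation. We call the first one a \emph{flip}. Daigle's Transitivity Theorem \cite{Da1} asserts that the kernel of every nonzero locally nilpotent derivation of this ring is $F[g_1]$, for some triple $(g_1,r_1,g_1')$ obtained from $(g,r,g')$ by finitely many moves.
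\end{parn}

\begin{parn}
An element $k\in\Oo\setminus\C$ is \emph{basic} if $\C[k]$ is the intersection of two distinct kernels. Theorem \ref{thm:basic} then applies, with this $k$, to every kernel containing $k$. We let $b(k)=1$ in case i) and $b(k)=\deg_rP$ in case ii). This does not depend on the kernel, since $b(k)-1$ is the second Betti number of a general fiber of $k$.

Suppose that $b(k)\geq2$. We consider the triples $(g,r,g')$ as in Theorem \ref{thm:basic} ii), for all kernels containing $k$, and we call \emph{frames} of $k$ those for which $\deg j$ is minimal. Here $\partial$ and $\delta$ are only defined up to scalars. By \eqref{eq:omega}, $dk\wedge dg\wedge dr=jg\,\omega$ up to a scalar.

Moves with coefficients in $\C$ transform frames into frames. This is clear for the second move. For the flip, note that $r$ is not constant on any fiber of $k$, since $\partial r$ generates $I_1$. So $g'$ has no factor in $\C[k]$, and it is the degenerate prime outside $\C[k]$ of the kernel $\Oo\cap\C(k)[g']$. We have $dk\wedge dg'\wedge dr=-jg'\omega$. By minimality of $\deg j$, the element $jg'$ generates the ideal $I_1$ of this kernel.

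If $b(k)=1$, a frame of $k$ is a pair $g,g'\in\Oo$ generating $\Oo\otimes_{\C[k]}\C(k)$ over $\C(k)$, for which the polynomial $j\in\C[k]$ defined by $dk\wedge dg\wedge dg'=j\omega$ has minimal degree.

In both cases, we let $N\subset\Oo$ be the $\C[k]$-algebra generated by a frame. For $\lambda\in\C$, we put $N_{(\lambda)}=N\otimes_{\C[k]}\C[k]_{(k-\lambda)}$ and $N_\lambda=N/(k-\lambda)$. The latter is a domain of dimension two.
\end{parn}

\begin{prop}\label{prop:frame}
a) If $j(\lambda)\neq0$, then $\Oo\subset N_{(\lambda)}$. If $j$ is constant, then $\Oo=N$ and $X\simeq\A^3$.

b) If $j(\lambda)=0$, then the morphism $\{k=\lambda\}\rightarrow\Spec(N_\lambda)$ is not dominant, and $N_{(\lambda)}$ contains every kernel containing $k$. In particular, the actions preserving $k$ have a common invariant curve.
\end{prop}

\begin{proof}
By the Jacobian formulas above, $N_\lambda\rightarrow\Oo/(k-\lambda)$ is injective if and only if $j(\lambda)\neq0$. In this case $\Oo\subset N_{(\lambda)}$ by $(\ast)$. So if $j$ is constant, then $\Oo=N$. This is a polynomial ring if $b(k)=1$. Otherwise $X=\{gg'=P(r,k)\}$. The plane curve $\{P=0\}$ is smooth because $X$ is, so it is isomorphic to $C_g\simeq\A^1$. By \cite{AM,Su}, $P$ is a coordinate of $\C[r,k]$, and $X\simeq\A^3$.

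For b), we may assume that $\lambda=0$. Suppose that a nonzero locally nilpotent derivation $\partial_1$ annihilates $k$ and an element $f\in\Oo\setminus N_{(0)}$. Write $f=k^{-m}f_0$, where $m\geq1$ and $f_0\in N_{(0)}\setminus kN_{(0)}$. The class $\overline{f}_0\in N_0$ is nonzero and vanishes on the image of $\{k=0\}$. For a suitable $s\in\mathbb{Z}$, the derivation $k^s\partial_1$ preserves $N_{(0)}$ and induces a nonzero locally nilpotent derivation of $N_0$, which annihilates $\overline{f}_0$.

By \S\ref{par:daigle}, or by Rentschler's Theorem \cite{Re} if $b(k)=1$, we can change the frame without changing $N$ so that $\overline{f}_0\in\C[g]$. Then $g-\mu\in k\Oo$ for some $\mu\in\C$. If $b(k)\geq2$, this is impossible because $\C[g,k]$ is factorially closed. If $b(k)=1$, replacing $g$ by $(g-\mu)/k$ contradicts the minimality of $\deg j$.

Finally, the elements of all these kernels are constant on any curve contained in a fiber of $\{k=0\}\rightarrow\Spec(N_0)$. Such a curve is invariant by \S\ref{par:setup}.
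\end{proof}

\subsection{Adjacent basic elements}

\emph{In this subsection and the next one, we assume that $X\not\simeq\A^3$.}

\begin{parn}\label{par:adjacent}
Two basic elements $g,k$ with $\C[g]\neq\C[k]$ are \emph{adjacent} if they belong to the same kernel $A$. By Theorem \ref{thm:basic} and Proposition \ref{prop:frame} a), $\delta$ is then the product of a nonconstant polynomial in $k$ and of at most one other prime. The same holds with $g$ in place of $k$. So, after adding constants to $g$ and $k$,
\[
A=\C[g,k],\qquad\delta=gk,\qquad b(k)=N_g\geq2,\qquad b(g)=N_k\geq2 .
\]
Every $r$ with $\partial r=gk$ yields a frame $(g,r,g')$ of $k$ and a frame $(k,r,k')$ of $g$:
\[
gg'=P(r,k),\qquad kk'=Q(r,g).
\]
The lines $C_g$ and $C_k$ are the normalizations of $\{P=0\}$ and $\{Q=0\}$ respectively. In what follows we take $\Delta=\{gk=0\}$, we only consider branches over the origin, and we let $X_o=\{g=k=0\}$.

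The function $r$ takes the same value at all branches. Indeed, suppose that $r(\sigma)\neq r(\sigma')$, where $\sigma\in C_g$ and $\sigma'\in C_k$. By Lemma \ref{lem:top} a), $\gamma_\sigma/d_\sigma+\gamma_{\sigma'}/d_{\sigma'}$ is a combination of classes $[S_L]$. At every branch occurring in $[S_L]$, the value of $r$ is its value at the center of $S_L$. So $\gamma_\sigma/d_\sigma$ alone would be such a combination. This is impossible, because each $[S_L]$ has the same total degree over the two axes. From now on we only use frames for which this common value is zero. Then
\[
P(r,0)=r^{b(k)},\qquad Q(r,0)=r^{b(g)},\qquad r|_{X_o}=0 .
\]
\end{parn}

\begin{parn}\label{par:canonical}
Let $k$ be a basic element which has an adjacent one. Then $\deg j=1$ for all its frames. By Proposition \ref{prop:frame}, the root of $j$ is the only value $\lambda$ such that the kernels containing $k$ generate a ring of transcendence degree less than two on $\{k=\lambda\}$. We normalize $k$ so that this value is $0$.

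For every frame $(g,r,g')$ of $k$, the kernel $\C[g,k]$ has $\delta=gk$. By Corollary \ref{cor:plinth} c), the generic fiber of $g$ is a Danielewski surface, so $g$ belongs to a second kernel. The elements adjacent to $k$ are thus exactly the first terms of its frames.

The ring $N=N(k)$ does not depend on the frame. Indeed, it contains every kernel containing $k$ by Proposition \ref{prop:frame}, whence the outer terms of any other frame. Being normal, it contains the middle term as well. The surface $\Spec(N_0)=\{gg'=r^{b(k)}\}$ has a unique singular point, and we let
\[
Z(k)=\{k=g=r=g'=0\}\subset X
\]
be its inverse image. This set depends only on $k$.

The image of $E_k$ in $\Spec(N_0)$ is a curve with normalization $C_k\simeq\A^1$. So $Z(k)$ is a union of irreducible components of $X_o$, each of them invariant under every action preserving $k$. Moreover, elements of $N$ restrict to polynomials on $C_k$, and we denote their degrees by $\deg_k$. We have $\deg_kg=N_k=b(g)$, and hence
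\begin{equation}\label{eq:exchange}
b(g)+b(g')=b(k)\deg_kr .
\end{equation}
\end{parn}

\begin{lem}\label{lem:Z}
Let $(g,r,g')$ be a frame of $k$.

a) The set $Z(k)$ is not empty.

b) If $b(g)\geq b(k)$ or $b(g)>b(g')$, then $Z(k)\subset Z(g)$.
\end{lem}

\begin{proof}
a) Suppose that $g'$ has no zero on $X_o$. Near $X_o$, the divisor of $g$ is then that of $P(r,k)$. So each $S_L$ is finite over the $(r,k)$-plane, and $n_\sigma(L)$ is the degree of this finite map for every branch $\sigma\in C_g$. By Lemma \ref{lem:top} a), $C_g$ has only one branch, and its index is $b(k)$. At a branch $\sigma\in C_k$ we have $g'(\sigma)\neq0$ by Corollary \ref{cor:plinth} a), so $d_\sigma=\mathrm{ord}_\sigma g=b(k)\,\mathrm{ord}_\sigma r$. This contradicts Lemma \ref{lem:top} c).

b) It is enough to show that $k'$ vanishes on $X_o$, or equivalently that the function $k'=r^{b(g)}/k$ on $C_g$ vanishes at every branch. By a) applied to $g$, it vanishes at some branch. If it does not vanish at another branch $\sigma$, then $b(k)>d_\sigma=b(g)\,\mathrm{ord}_\sigma r\geq b(g)$. This settles the first case. For the second one, note that $C_g$ and $C_{g'}$ are both the normalization of $\{P=0\}$. So $r^{b(g')}/k$ is regular on $C_g$, and $k'$ is its product with a positive power of $r$.
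\end{proof}

For adjacent basic elements, we write $k\prec g$ if $b(k')>b(k)$ for every frame $(k,r,k')$ of $g$. The next three lemmas describe this relation.

\begin{lem}\label{lem:ridge}
If $k$ has a frame $(g,r,g')$ with $b(g')<b(g)$, then $k\prec g$.
\end{lem}

\begin{proof}
Let $(k,r_1,k')$ be a frame of $g$. Up to a scalar, $r_1=r+s(g,k)$ for a polynomial $s$ with $s(0,0)=0$. Replacing $r$ by $r+s(0,k)$ does not change $r|_{C_k}$, and makes $r|_{C_g}$ equal to $r_1|_{C_g}$. Put $\rho=\deg_kr$ and $\rho'=\deg_gr$.

Successive flips produce basic elements $k_n$, $n\in\mathbb{Z}$, such that $k_0=g$, $k_1=k$, and $(k_{n-1},r,k_{n+1})$ is a frame of $k_n$. The curves $C_{k_{n-1}}$ and $C_{k_{n+1}}$ are the normalization of the same plane curve, so the degrees $\deg_{k_n}r$ are alternately $\rho'$ and $\rho$. By \eqref{eq:exchange}, the positive integers $b_n=b(k_n)$ satisfy
\[
b_{n-2}+b_{n+2}=(\rho\rho'-2)\,b_n .
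\]
If $\rho\rho'\leq3$, this gives both $b_2<b_0$ and $b_0<b_2$. Hence $\rho\rho'\geq4$. The hypothesis reads $\rho\,b(k)<2b(g)$. It follows that $\rho'b(g)>2b(k)$, that is, $b(k')>b(k)$.
\end{proof}

\begin{lem}\label{lem:parent}
Suppose that $g\prec k$ and let $h$ be adjacent to $k$. Then either $h$ is congruent to a scalar multiple of $g$ modulo $kN(k)$, or $k$ has a frame $(h,r,h')$ with $b(h')<b(h)$.
\end{lem}

\begin{proof}
Let $b=b(k)$. Consider the graph whose vertices are the classes in $N_0$, up to scalars, of the elements adjacent to $k$, and whose edges join the outer terms of frames. It is connected by \S\ref{par:daigle}.

Suppose that $(v,r_\pm,v_\pm)$ are the reductions of two frames. The irreducible locally nilpotent derivation of $N_0$ with kernel $\C[v]$ maps $r_+$ and $r_-$ to scalar multiples of $v$, and $v$, $r_+$ and $r_-$ vanish at the singular point. So up to scalars,
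\begin{equation}\label{eq:move}
r_+=r_-+vu(v),\qquad u\in\C[T].
\end{equation}
In particular, every edge at the class of $g$, resp.\ of $h$, comes from a frame with first term $g$, resp.\ $h$.

Take a shortest path from the class of $g$ to that of $h$. It suffices to show that $\deg_k$ increases strictly along it. It does so along the first edge because $g\prec k$. Let $v_-,v,v_+$ be consecutive vertices with $\deg_kv_-<\deg_kv$. From $vv_-=r_-^b$ we get $\deg_kr_-<\deg_kv$. The path being shortest, $u\neq0$, so that
\[
\deg_kv_+=\big(b(1+\deg u)-1\big)\deg_kv .
\]
This exceeds $\deg_kv$ unless $b=2$ and $u$ is a constant. But in that case $v_-v_+=u^2(r_-+v_-/u)^2$, so $v_-$ and $v_+$ are joined by an edge, a contradiction.
\end{proof}

\begin{lem}\label{lem:tie}
No frame $(g,r,g')$ of $k$ satisfies both $\deg_kr=1$ and $b(g)=b(g')$.
\end{lem}

\begin{proof}
Suppose otherwise, and let $a=b(g)\geq2$, so that $b(k)=2a$. After rescaling $g$ and $g'$, we have $g=g'=r^a$ on $C_k$. So $C_k$ has a single branch, of index $a$. Write $g=r^a-kk'$, $g'=r^a-kk''$ and $P=r^{2a}+kP_1(r,k)$. Then
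\[
kk'k''-r^a(k'+k'')=P_1(r,k).
\]
Since $r$ has a zero on $E_k$, the polynomial $P_1(r,0)$ is divisible by $r^a$; say $P_1=-r^as(r)+kP_2(r,k)$. It follows that $k'+k''=s(r)+kw$ for some $w\in\Oo$, and that
\[
(r^a-kk')\,w=F(k',r,k),\qquad\text{where }F=k'(s(r)-k')-P_2(r,k).
\]
This equation is irreducible modulo $k$, and $r,k'$ are algebraically independent on $E_k$. The ring $\C[k,r,k',w]$ contains $N$, so it is equal to $\Oo$ by $(\ast)$.

Thus the components of $X_o$ correspond to the distinct roots of the quadratic polynomial $F(k',0,0)$, and $E_g$ is the cylinder over the curve $\{kk'=r^a,\ F=0\}$. On this curve, the indices of the branches at a root of multiplicity $m$ add up to $am$. By Lemma \ref{lem:top} a), the number of branches of $C_g$ is at most the number of components of $X_o$. So each root carries exactly one branch. All the indices $d_\sigma$ are therefore divisible by $a$, in contradiction with Lemma \ref{lem:top} c).
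\end{proof}

\subsection{Construction of a common invariant curve}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a class of linked kernels. If it consists of one kernel, any nontrivial orbit will do. If its kernels contain only one basic element up to affine substitutions, the assertion follows from Proposition \ref{prop:frame}. Otherwise, each of these basic elements has an adjacent one, and they form a connected graph under adjacency.

Let $b_0$ be the least value of $b$ on this graph. Choose a vertex at which it is attained, and let $L$ be an irreducible component of its set $Z$, which is a curve by Lemma \ref{lem:Z} a). Call a vertex $k$ \emph{good} if there are vertices
\[
k_0\prec k_1\prec\cdots\prec k_n=k,\qquad n\geq0,
\]
such that $b(k_0)=b_0$ and $L\subset Z(k_i)$ for all $i$. We show that a vertex $h$ adjacent to such a $k$ is good.

Suppose first that $n=0$. Then $b(h)\geq b(k)$, so $L\subset Z(h)$ by Lemma \ref{lem:Z} b). If $b(h)=b_0$, we are done. If $b(h)>b_0$, let $(k,r,k')$ be any frame of $h$. We have $b(k')\geq b_0$. Equality would give $2b_0=b(h)\deg_hr$, whence $\deg_hr=1$, which is excluded by Lemma \ref{lem:tie}. So $k\prec h$ and $h$ is good.

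Suppose now that $n\geq1$, and apply Lemma \ref{lem:parent} with $g=k_{n-1}$. If $k$ has a frame $(h,r,h')$ with $b(h')<b(h)$, then $L\subset Z(h)$ by Lemma \ref{lem:Z} b) and $k\prec h$ by Lemma \ref{lem:ridge}. Otherwise $h\equiv k_{n-1}$ modulo $kN(k)$, up to a scalar. By Lemma \ref{lem:auto} below, there is an automorphism $\alpha$ of $\Oo$ which fixes $k$, preserves $L$ and maps $k_{n-1}$ to $h$. Since it fixes $k$, it preserves our graph. The sequence $\alpha(k_0)\prec\cdots\prec\alpha(k_{n-1})$ shows that $h$ is good.

So all vertices are good. Every kernel in the class contains one of them, and $L$ is invariant under the corresponding actions by \S\ref{par:canonical}.
\end{proof}

\noindent It remains to establish the following fact.

\begin{lem}\label{lem:auto}
Let $g$ and $\tilde g$ be adjacent to $k$ and congruent modulo $kN(k)$. Then there is a $\C[k]$-automorphism of $\Oo$ which maps $g$ to $\tilde g$ and preserves every irreducible component of $Z(k)$.
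\end{lem}

\begin{proof}
By \eqref{eq:move}, we can choose frames $(g,r,g')$ and $(\tilde g,\tilde r,\tilde g')$ which are congruent modulo $kN$. Let $P,\tilde P\in\C[k][T]$ be the corresponding polynomials, of degree $b=b(k)$. We claim that $\tilde P(T)=P(T+\nu)$ for some $\nu\in k\C[k]$.

By \S\ref{par:daigle}, a sequence of moves over $\C(k)$ transforms $(g,r,g')$ into a triple $(g_1,r_1,g_1')$ with $\C(k)[g_1]=\C(k)[\tilde g]$. Comparing degenerate fibers gives $g_1\in\C(k)^*\tilde g$. Let $\epsilon=1$ or $-1$ according as the number of flips is even or odd. The relative forms $dg\wedge dr/g$ and $d\tilde g\wedge d\tilde r/\tilde g$ differ by a scalar, which is $1$ by reduction modulo $k$, and each flip changes the sign of this form. So after one more move, $r_1=\epsilon\tilde r+\nu$ with $\nu\in\C(k)$. Hence $P(\epsilon T+\nu)=\epsilon^b\tilde P(T)$, and the coefficients of $T^{b-1}$ show that $\nu\in k\C[k]$. If $b=2$, the claim follows from the symmetry of quadratic polynomials.

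If $b\geq3$, then $\epsilon=1$, as can be seen as follows. Extend scalars to a ring $V=\C[[k^{1/m}]]$ over which $P=\prod(T-t_i)$. On the generic fiber, the divisor of $r-t_i$ is the sum of a component of $\{g=0\}$ and a component of $\{g'=0\}$. So every component of $\{\tilde g=0\}$ is linearly equivalent to $\epsilon$ times a component of $\{g=0\}$. The same holds for their closures in $\Spec(N\otimes_{\C[k]}V)$, whose closed fiber is a prime principal divisor. On the smooth locus of $\Spec(N_0)$, both closures restrict to the line $\{g=r=0\}$, whose class has order $b$. Thus $\epsilon\equiv1$ modulo $b$, which proves the claim.

The assignment $(g,r,g')\mapsto(\tilde g,\tilde r+\nu,\tilde g')$ now defines a $\C[k]$-automorphism $\alpha$ of $N$, equal to the identity modulo $k$. It preserves the prime ideal $\mathfrak p=k\Oo\cap N$. The local ring $N_{\mathfrak p}$ is regular with parameters $k$ and $Q(r,g)$, and the restriction of $Q(r,g)/k$ to $E_k$ is transcendental over its residue field. So the order of vanishing along $E_k$ is the $\mathfrak p$-adic order, and it is preserved by $\alpha$. Since $\Oo[k^{-1}]=N[k^{-1}]$, it follows that $\alpha$ extends to an automorphism of $\Oo$.

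For $f\in\Oo\cap k^{-n}N$, we have $(\alpha-1)^{n+1}f\in kN$. So $\alpha$ is locally unipotent on $\Oo/k\Oo$, and its restriction to $E_k$ belongs to a one-parameter additive group which preserves the fibers of $E_k\rightarrow\Spec(N_0)$. This group being connected, it preserves each component of $Z(k)$.
\end{proof}

\subsection{Complement: common invariants and actions on $\A^4$}

For a chain of length two, the proof also gives a normal form for the common invariant.

\begin{cor}
Suppose that two nontrivial $\Ga$-actions on a smooth contractible affine threefold have a common nonconstant invariant but no common invariant curve. Then the threefold has coordinates $x,y,z$ in which the ring of common invariants is $\C[\kappa(xy,z)]$, where $\kappa$ is a coordinate of the polynomial ring in two variables.
\end{cor}

\begin{proof}
The ring in question is generated by a basic element $k$, and $\Oo=N$ by Proposition \ref{prop:frame}. If $b(k)=1$, we take $z=k$. Otherwise $\C[r,k]=\C[P,z]$ for some $z$, and we take $(x,y)=(g,g')$.
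\end{proof}

\begin{cor}\label{cor:A4}
A proper $\Ga$-action on $\A^4$ is a translation if and only if its geometric quotient is affine and carries a chain of $\Ga$-actions with no common invariant curve.
\end{cor}

\begin{proof}
If the quotient $X$ is affine, then the $\Ga$-bundle $\A^4\rightarrow X$ is trivial. So $X$ is smooth and contractible, and the action is a translation if and only if $X\simeq\A^3$.
\end{proof}

\begin{rem}
The use of integral homology in Lemma \ref{lem:top} cannot be avoided. The hypersurface $g(1+ky)=r^2+k$ in $\A^4$ is smooth and factorial. It is the affine modification of $\A^3$ along $\{1+ky=0\}$ whose center is a double cover of the hyperbola, so its only nonzero reduced homology group is $H_2\simeq\mathbb{Z}/2\mathbb{Z}$. The locally nilpotent derivations $gk\,\partial_r+2r\,\partial_y$ and $(1+ky)\,\partial_r+2r\,\partial_g$ both annihilate $k$, and they have no common invariant curve.
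\end{rem}

\end{document}
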